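\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bb}{\mathbf{b}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{RECIPROCITY AND THE EVOLUTION OF TRANSVERSE MOMENTS OF
FRAGMENTATION FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An inversion of light-front time maps the one-loop renormalization of a
multiparton fragmentation function onto that of the corresponding distribution
function. This extends Gribov--Lipatov reciprocity to any number of partons.
We use it to obtain a closed set of evolution equations for all twist-three
fragmentation functions of hadrons with spin zero or one half. The equations
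are exact in $N_c$ and include the flavor-singlet mixing with three-gluon
functions. They fix the scale dependence of the first transverse moments of the
Collins, polarizing and worm-gear fragmentation functions.
\end{abstract}

The subject of this paper is the scale dependence of the fragmentation
functions that enter azimuthal asymmetries without suppression by the hard
scale. The best known is the Collins function $H_1^\perp$~\cite{Collins}, an
analyzer of transverse quark spin. Its chiral-even counterpart $D_{1T}^\perp$
gives the transverse polarization of a hyperon produced by an unpolarized
quark, and the two have T-even partners $H_{1L}^\perp$ and
$G_{1T}$~\cite{MT}. Weighted cross sections contain the first transverse
moments of these functions. Mulders, Henneman and Boer~\cite{MHB} proposed
closed evolution equations for such moments at large $N_c$, and in the
chiral-even case only for flavor non-singlets. The Lorentz-invariance relations
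behind those equations were later found to lack quark-gluon
terms~\cite{GMPP,KKMPS}. With these terms the moments become integrals over
three-parton functions of two momenta, whose evolution has to be found. We do
so here with neither of the two restrictions.

For distribution functions this problem is solved by the two-particle kernels
of Bukhvostov, Frolov, Lipatov and Kuraev~\cite{BFLK,BMR,BMP}. Less is known
for fragmentation. The chiral-odd equations were computed by Belitsky and
Kuraev~\cite{BK} and by Ma and Zhang~\cite{MZ}, who report incomplete agreement
with the earlier result. In the chiral-even sector there is a large-$N_c$
non-singlet equation for $G_T$~\cite{Bel}, an equation for $D_{1T}^{\perp(1)}$
without gluon mixing~\cite{Kang}, and one for $D_T$ inferred from a
next-to-leading order cross section~\cite{GKPSY}. The last two do not close.
To our knowledge the evolution of the chiral-even quark-gluon and three-gluon
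functions~\cite{KYY} needed to close them has not been derived. At twist two
one would simply invoke the reciprocity relation of Gribov and
Lipatov~\cite{GL}, but at twist three this relation was reported to fail
already at one loop~\cite{Bel}.

We will show that reciprocity does hold if it is formulated for the multiparton
functions, with a weight that depends on the signs of the parton momenta.
Conformal maps between timelike and spacelike evolution have been used before,
notably for energy flow and soft radiation~\cite{conf}. An operator treatment
of higher-twist fragmentation was developed in Ref.~\cite{BB}, and at twist two
fragmentation functions have been related to coefficients of light-ray
operators~\cite{CCSZ}. Our tool is a symmetry of the free Schr\"odinger
equation~\cite{Schr}, applied to light-front perturbation theory. The
spacelike kernels and the corrected Lorentz-invariance relations are taken from
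the literature.

We give the hadron $h$ momentum $P_h^+=1$ and no transverse momentum, and we
neglect quark masses. In the gauge $A^+=0$ the links drop out and the
independent fields are the good quark components and the transverse gluon
field. Their Fourier transforms in $\xi^-$ are written $\phi(t,x,\bb)$, with
$t=\xi^+$ and $\bb$ the transverse position. For $x>0$ such a field annihilates
a parton with plus momentum $x$, and for $x<0$ it creates one. We consider
color-singlet $n$-parton operators without transverse derivatives,
\begin{equation}
O(x)=\;:\!\phi_1(0,x_1,\mathbf 0)\cdots\phi_n(0,x_n,\mathbf 0)\!:\;
=\epsilon\,B^\dagger A ,\qquad \textstyle\sum_i x_i=0 .
\end{equation}
Here $A$ is the product of the annihilators, $B^\dagger$ that of the creators,
and $\epsilon$ the sign from reordering fermions. The distribution function is
$\langle h|O|h\rangle$, and the fragmentation function is
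\begin{equation}
\Delta_O(x)=(O(x),\cD),\qquad
(O,Z)\equiv\epsilon\,\langle 0|A\,Z\,B^\dagger|0\rangle,\qquad
\cD=\sum_X|hX\rangle\langle hX| .
\label{def}
\end{equation}
Its support is $\|x\|\equiv\frac12\sum_i|x_i|=1/z\ge1$. We regulate the
singularities of the gauge by removing momenta $|x|<\delta$ on all lines. As
for distributions, $\delta$ cancels in color singlets. No zero-mode terms are
added, since fragmentation functions have no gluonic poles~\cite{poles}.

Twist three corresponds to $n=3$. Let $q_\pm$ be the canonically normalized
quark fields of helicity $\pm\frac12$ and let $F=F^{+1}-iF^{+2}$, which
annihilates a gluon of positive helicity. A bar denotes the conjugate field.
For hadrons of spin zero or one half, the operators needed are, up to hermitian
conjugation,
\begin{align}
Q&=g\,\bar q_+(x_1)F(x_2)q_+(x_3), &
Q'&=g\,\bar q_-(x_3)F(x_2)q_-(x_1),\nonumber\\
Q_o&=g\,\bar q_+(x_1)F(x_2)q_-(x_3), &
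G^\pm&=g\,c_\pm^{abc}\,\bar F^a(x_1)F^b(x_2)F^c(x_3),
\end{align}
with $c_+^{abc}=if^{abc}$ and $c_-^{abc}=d^{abc}$. The operator $Q_o$ is
chiral-odd and the others are chiral-even. For reasons that will appear below
we write
\begin{equation}
\{\Delta_Q,\Delta_{Q'},\Delta_{Q_o}\}=x_1\,x_2|x_2|\,x_3\;\{C_q,C_q',C_o\},
\qquad
\Delta_{G^\pm}=\prod_i x_i|x_i|\;C_g^\pm ,
\label{weights}
\end{equation}
where colors are summed and not averaged. Each function lives on six sectors,
distinguished by the signs of the $x_i$. For the quark operators, two sectors
describe quark fragmentation, two describe antiquark fragmentation, and in two
the gluon stands alone on one side of the cut.

To connect with the notation of Ref.~\cite{KKMPS}, put $k=1/z$, $p=1/z'$ and
$l=k-p$. We divide all chiral-even functions by one common constant,
proportional to the transverse spin, and the chiral-odd one by another. The
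definitions of that reference and hermiticity then give
\begin{align}
C_V&\equiv C_q(-p,-l,k)=\frac{(\hat D_{FT}-\hat G_{FT})^*}{p\,l^2}, &
C_o(-p,-l,k)&=\frac{\hat H_{FU}^*}{p\,l^2},\nonumber\\
C_U&\equiv C_q(-k,l,p)=-\frac{\hat D_{FT}+\hat G_{FT}}{p\,l^2}, &
C_o(-k,l,p)&=-\frac{\hat H_{FU}}{p\,l^2}.
\label{dict}
\end{align}
The factors $p\,l^2$ are the known zeros of these
functions~\cite{poles,KKMPS}. For the part of $C_o$ that depends on the
longitudinal spin, replace $\hat H_{FU}$ by $i\hat H_{FL}$. Hermiticity and
parity also imply $C_q'(x)=-C_q(-x)^*$ and $C_g^\pm(-x)=\pm C_g^\pm(x)^*$, and
Bose symmetry gives $P_{23}C_g^\pm=\mp C_g^\pm$, where $P_{23}$ exchanges $x_2$
and $x_3$.

The equations of motion and the Lorentz-invariance relations of
Ref.~\cite{KKMPS} are simplest for the complex combinations
$\cM=G_{1T}^{(1)}-iD_{1T}^{\perp(1)}$ and $\cT=G_T+iD_T$. With
$\int\equiv\int_0^k dp$ and $C_o$ taken at $(-k,l,p)$, they read
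\begin{align}
\cM&=k\cT+\int p\,l\,C_V, &
k\cT&=kG_1+\partial_k(k\cM)+k\int p\,(C_V+C_U),
\label{eom}\\
H_1^{\perp(1)}&=-\tfrac12kH-\int p\,l\,\im C_o, &
kH&=-\partial_k\big(kH_1^{\perp(1)}\big)+2k\int p\,\im C_o .
\end{align}
Eliminating $\cT$ and $H$, and using that the moments vanish at $z=1$, we get
\begin{gather}
\cM(z)=-\int_z^1\frac{dy}{y^2}\,G_1(y)-\int_1^{1/z}\frac{dk}{k}\,W[C_q],
\qquad W[C_q]\equiv\int p\,\big[(k+l)\,C_V+k\,C_U\big],
\label{Mrel}\\
zH_1^{\perp(1)}(z)=2\int_1^{1/z}\frac{dk}{k^2}\int p\,(k+l)\,\im C_o .
\label{Hrel}
\end{gather}
The moment $zH_{1L}^{\perp(1)}$ follows from Eq.~(\ref{Hrel}) by replacing
$\im\hat H_{FU}$ with $-\re\hat H_{FL}$ and adding $\int_z^1dy\,H_1(y)/y$.

We now turn to the evolution in $\tau=\ln\mu^2$, for arbitrary $n$. The kernels
for distribution and fragmentation functions are defined by
\begin{equation}
\frac{dO(x)}{d\tau}=\int dy\,K^D(x,y)\,O(y),\qquad
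\frac{d\Delta(x)}{d\tau}=\int dy\,K^F(x,y)\,\Delta(y),
\end{equation}
with sums over the types of operator understood. We work in the interaction
picture, where the fields obey $i\partial_t\phi=-\nabla^2\phi/2x$. The
light-front interaction is $V(t)=gV_3+g^2V_4$~\cite{LB}. Both terms are
integrals over $\bb$ of products of fields at one transverse point, with
momenta adding up to zero and coefficients that depend on these momenta. The
term $V_4$, which includes the instantaneous exchanges, has no transverse
derivative. The term $V_3$ has exactly one, in the boost-invariant combination
$x_2\nabla_1-x_1\nabla_2$, where $1$ and $2$ may be any two of its legs. Nothing
else about the vertices will be needed.

Let $U(t_2,t_1)$ be the evolution operator and $T$ a time that is short on the
hadronic scale. Then $\Delta=(O,U(T,0)^\dagger\,\cD_T\,U(T,0))$, where $\cD_T$
contains everything that happens after $T$. Ultraviolet divergences come from
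$t\ll T$, where transverse momenta are large. To find them we make the usual
collinear expansion of $\cD_T$ in normal-ordered products of the fields at zero
transverse momentum,
\begin{equation}
\tilde\phi(x)=\int d^2b\;\phi(t,x,\bb),
\end{equation}
and of their derivatives with respect to transverse momentum. The $\tilde\phi$
do not depend on $t$. On dimensional grounds a logarithm arises only if fields
and derivatives together number $n$.

Terms with fewer than $n$ fields do not contribute. A line from $O$ to a vertex
at $(t,\bb)$ is proportional to $t^{-1}\exp(ix\bb^2/2t)$, on which $\nabla$
gives $ix\bb/t$. A cubic vertex with two such lines therefore vanishes
identically. Through order $g^2$, every graph that joins $O$ to fewer than $n$
fields contains either such a vertex or a quartic vertex with three such lines.
In the second case the three Gaussians combine into a single line, leaving
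$\int dt/t^2$, which has no logarithm. Contractions within $O$ are scaleless
and are dropped. We may thus replace $\cD_T$ by
$\int dy\,c(y)\,\tilde O(y)^\dagger$, where $\tilde O$ is $O$ built from
$\tilde\phi$. The pairing $(O,\tilde O^\dagger)$ is positive, and for the moment
we normalize the operators so that it is the identity. Then $c=\Delta$ at
lowest order.

Two kinds of graph remain at order $g^2$. Self-energy graphs renormalize each
field by a real factor that depends on its own momentum. They add the same
diagonal term to $K^F$ and to $K^D$, as does a power of $g$ included in $O$. In
the other graphs two partons scatter, either through $V_4$ or through two cubic
vertices, each joined once to $O$ and once to $\tilde O^\dagger$. After the
transverse integrations these have the form $\int dt/t$ and
$\int dt_1dt_2\,(at_1+bt_2\pm i0)^{-2}$, with $a$ and $b$ functions of the plus
momenta. If the times are confined to a window, they give the logarithm of the
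ratio of its ends plus a constant, and the end nearest to $O$ acts as the
ultraviolet cutoff $1/\mu^2$. Hence the two-body parts of $K^F(x,y)$ and
$K^D(y,x)$ are the coefficients of $\ln(T/t_0)$ in
\begin{align}
M^F(x,y)&=\big(O(x),\,U^\dagger\,\tilde O(y)^\dagger\,U\big), & U&=U(T,t_0),
\label{MF}\\
M^D(y,x)&=\big(\tilde O(x)^\dagger,\,U^\dagger\,O(y)\,U\big), &
U&=U(-1/T,-1/t_0).
\label{MD}
\end{align}
The second expression is the familiar matrix element of $O(y)$ between incoming
collinear partons.

These two expressions are related by an inversion of time. For $t>0$ define
fields $\phi'$ by
\begin{equation}
\phi(t,x,\bb)=\frac1t\,e^{ix\bb^2/2t}\,\phi'(t',x,\bb'),\qquad
t'=-\frac1t,\quad \bb'=\frac{\bb}{t}.
\label{inv}
\end{equation}
Substitution shows that $\phi'$ obeys the free equation. It has the same
equal-time commutators as $\phi$, because
$t^{-2}\delta^2(\bb/t)=\delta^2(\bb)$. It also has the same vacuum and the same
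cutoff $\delta$, because $x$ is untouched. All contractions of $\phi'$ are
therefore those of $\phi$.

In a vertex the phases in Eq.~(\ref{inv}) cancel by momentum conservation, and
their gradients cancel in $x_2\nabla_1-x_1\nabla_2$. The measure $d^2b$ gives
$t^2$, and each field and each derivative gives $1/t$. For both $V_3$ and $V_4$
the result is $t^{-2}=dt'/dt$, so that $V[\phi]\,dt=V[\phi']\,dt'$. Since $t'$
increases with $t$, the operator $U$ of Eq.~(\ref{MF}) turns into that of
Eq.~(\ref{MD}), graph by graph. Finally, the free propagator
$(x/2\pi it)\exp(ix\bb^2/2t)$, valid for either sign of $x$, gives
\begin{equation}
\tilde\phi(x)=\frac{2\pi i}{x}\,\phi'(0,x,\mathbf 0),\qquad
\phi(0,x,\mathbf 0)=\frac{ix}{2\pi}\,\tilde\phi'(x).
\label{ends}
\end{equation}
The inversion thus exchanges $O$ and $\tilde O$.

We now take the complex conjugate of Eq.~(\ref{MF}), using
$(O,Z)^*=(O^\dagger,Z^\dagger)$, and insert Eq.~(\ref{ends}). The operator
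$O(x)^\dagger$ supplies $\prod_i(-ix_i/2\pi)$ and $\tilde O(y)$ supplies
$\prod_i(2\pi i/y_i)$. What is left is Eq.~(\ref{MD}). Adding the diagonal terms,
we obtain the reciprocity relation
\begin{equation}
K^F(x,y)=\frac{x_1x_2\cdots x_n}{y_1y_2\cdots y_n}\;K^D(y,x)^* ,
\label{recip}
\end{equation}
in which the momenta enter \emph{with their signs}. It holds at one loop for
every $n$, every $N_c$ and all flavor channels. For $n=2$ one has
$\Delta\propto D(z)/z$, and it reduces to the relation of Gribov and Lipatov.

For operators with norm $\nu(x)>0$, Eq.~(\ref{recip}) says that
$C=\Delta/(\nu\,x_1\cdots x_n)$ evolves with the adjoint of $K^D$. If the kernel
is real, $C$ changes in the same way as the coefficient in $\int dx\,C(x)O(x)$
does when $dO/d\tau$ is expanded in the operators $O$. Each field strength
contributes a factor $|x_i|$ to $\nu$, which explains Eq.~(\ref{weights}). The
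color and symmetry factors in $\nu$ are $(N_c^2-1)/2$ for the quark operators
and $2n_\pm(N_c^2-1)$ for $G^\pm$, where $n_+=N_c$ and $n_-=(N_c^2-4)/N_c$. In
the chiral-even sector we must therefore follow the coefficients in
\begin{equation}
\sum_q\big(C_q\,Q+C_q'\,Q'\big)+\sum_\pm\frac{C_g^\pm}{4n_\pm}\,G^\pm .
\label{comb}
\end{equation}

The spacelike kernels are given in Refs.~\cite{BMR,BMP} as shifts of the fields
along the light ray. On a coefficient function such shifts act as linear
substitutions of the momenta. Showing only the two arguments involved, and with
$\bar\alpha=1-\alpha$, the building blocks are
\begin{align}
\widehat\cH_{ik}C&=\int_0^1\frac{d\alpha}{\alpha}\Big[2C(x_i,x_k)
-\bar\alpha^{2j_i-1}C(\bar\alpha x_i,x_k+\alpha x_i)
-\bar\alpha^{2j_k-1}C(x_i+\alpha x_k,\bar\alpha x_k)\Big],\nonumber\\
\cH^\pm_{ik}C&=\int_0^1\!d\alpha\int_0^1\!d\beta\;
\theta\big(\pm(1-\alpha-\beta)\big)\,\bar\alpha^{2j_i-2}\bar\beta^{2j_k-2}\,
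C(\bar\alpha x_i+\beta x_k,\alpha x_i+\bar\beta x_k),\nonumber\\
\cH^d_{13}C&=\int_0^1d\alpha\,\alpha\bar\alpha\;
C\big(\bar\alpha(x_1+x_3),\alpha(x_1+x_3)\big),\nonumber\\
\cH^e_{23}C&=\int_0^1d\alpha\,\bar\alpha\;C(x_3+\alpha x_2,\bar\alpha x_2).
\end{align}
The kernel $\widetilde\cH^+$ is $\cH^+$ with an extra factor
$\alpha\beta/\bar\alpha\bar\beta$. The conformal spins, $j=1$ for quarks and
$j=\frac32$ for gluons, refer to the operator whose coefficient is being
computed. In units of $-\alpha_s/4\pi$ the diagonal kernels are
\begin{align}
\bH_o&=N_c\big(\widehat\cH_{12}+\widehat\cH_{23}-2\cH^+_{12}-2\cH^+_{23}\big)
-\frac1{N_c}\big(\widehat\cH_{13}+2\cH^-_{12}+2\cH^-_{23}\big)-3C_F,\nonumber\\
\bH_q&=N_c\big(\widehat\cH_{12}+\widehat\cH_{23}-2\cH^+_{12}\big)
-\frac1{N_c}\big(\widehat\cH_{13}-\cH^+_{13}+2\cH^-_{12}-\cH^e_{23}\big)-3C_F,
\nonumber\\
\bH_g^\pm&=N_c\Big[\widehat\cH_{12}+\widehat\cH_{23}+\widehat\cH_{13}
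-\sum_{k=2,3}\big(4\cH^+_{1k}+2\widetilde\cH^+_{1k}\mp6\cH^-_{1k}\big)\Big]-b_0,
\end{align}
with $b_0=\frac{11}{3}N_c-\frac23n_f$.

There are three singlet transitions, which we quote for the pair $(1,3)$.
Annihilation adds $2\cH^d_{13}\sum_q(C_q+C_q')$, in the same units, for every
flavor and helicity. For the other two, let $m(x_1,x_3)$ be the color matrix
multiplying $\bar q_+(x_1)\ldots q_+(x_3)$, and let $c^{ab}$ be the coefficient
of $\bar F^a(x_1)F^b(x_3)$. With $\partial=\partial/\partial x_3-\partial/\partial x_1$,
\begin{align}
\frac{dc^{ab}}{d\tau}&\ni\frac{\alpha_s}{2\pi}
\Big[\big(\cH^+_{13}+\widetilde\cH^+_{13}\big)\,\partial\,\tr(m\,t^bt^a)
+2\cH^-_{13}\,\partial\,\tr(m\,t^at^b)\Big],\nonumber\\
\frac{dm}{d\tau}&\ni\frac{\alpha_s}{2\pi}
\big(t^at^b-2\,t^bt^a\,\cH^-_{13}\big)\big(1-6\cH^d_{13}\big)\,\partial^{-1}c^{ab}.
\label{trans}
\end{align}
The constant of integration in $\partial^{-1}$ is removed by $1-6\cH^d_{13}$.
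For $q_-$ one interchanges $1\leftrightarrow3$ and $a\leftrightarrow b$. As a
check on our normalization, at $x_1+x_3=0$ these kernels give the helicity
splitting functions $\xi^2/2$, $(1-\xi)^2/2$, $C_F/\xi$ and $C_F(1-\xi)^2/\xi$.

We apply Eq.~(\ref{trans}) to the combination (\ref{comb}). In the first line
$m$ is the color matrix of the spectator gluon. We use
$\tr(t^at^bt^c)=\frac14(d+if)^{abc}$ and project with $\frac12(1\mp P_{23})$. In
the second line either field $F$ can be the spectator, which gives a factor two,
and $c_\pm^{acb}\,t^at^b=\frac12n_\pm t^c$. In terms of the flavor singlets
$\Sigma^\pm(x)=\sum_q[C_q(x)\mp C_q(-x)^*]$, the evolution equations of the
twist-three fragmentation functions are then
\begin{align}
\frac{dC_o}{d\tau}&=-\frac{\alpha_s}{4\pi}\,\bH_o\,C_o ,
\label{evo}\\
\frac{dC_q}{d\tau}&=-\frac{\alpha_s}{4\pi}\Big[\bH_q\,C_q+2\cH^d_{13}\Sigma^+
-\frac12\sum_\pm\big(1\pm2\cH^-_{13}\big)\big(1-6\cH^d_{13}\big)\,
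\partial^{-1}C_g^\pm\Big],
\label{evq}\\
\frac{dC_g^\pm}{d\tau}&=-\frac{\alpha_s}{4\pi}\Big[\bH_g^\pm\,C_g^\pm
-n_\pm(1\mp P_{23})\big(\cH^+_{13}+\widetilde\cH^+_{13}\mp2\cH^-_{13}\big)\,
\partial\,\Sigma^\pm\Big].
\label{evg}
\end{align}
This system is closed. Its kernels are real, so the T-even and T-odd parts
evolve separately. None of the substitutions increases $\|x\|$, so the
evolution at $z$ involves only larger values of $z$.

Calling $R_q$ the square bracket in Eq.~(\ref{evq}), we obtain from
Eqs.~(\ref{Mrel}) and (\ref{Hrel}) the evolution of the transverse moments,
\begin{align}
\frac{d}{d\tau}D_{1T}^{\perp(1)}(z)&=-\frac{\alpha_s}{4\pi}
\int_1^{1/z}\frac{dk}{k}\,\im W[R_q],
\label{mom1}\\
\frac{d}{d\tau}G_{1T}^{(1)}(z)&=\frac{\alpha_s}{4\pi}
\int_1^{1/z}\frac{dk}{k}\,\re W[R_q]
-\int_z^1\frac{dy}{y^2}\,\frac{dG_1(y)}{d\tau},\\
\frac{d}{d\tau}\,zH_1^{\perp(1)}(z)&=-\frac{\alpha_s}{2\pi}
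\int_1^{1/z}\frac{dk}{k^2}\int_0^k dp\;p\,(k+l)\,\im[\bH_oC_o](-k,l,p),
\label{mom3}
\end{align}
and similarly for $H_{1L}^{\perp(1)}$. All functions on the right are evolved by
Eqs.~(\ref{evo})--(\ref{evg}), except for the twist-two function $G_1$, which
obeys its usual equation.

The Mellin transforms $\int_0^\infty d\rho\,\rho^{-N-1}C(\rho x)$ are homogeneous
of degree $N$ and obey the same equations, with degree $N-1$ for $C_g^\pm$. They
determine the moments of $\cM$ and $H_1^{\perp(1)}$ with weight $z^{N+2}$. For
integer $N\ge0$ the polynomials form an invariant subspace, which is reached from
inputs of the form $\chi(\|x\|)$ times a polynomial. On this subspace the kernel
is the transposed mixing matrix of the local twist-three operators. Every
spacelike anomalous dimension is therefore also a timelike one, at any $N_c$. The
non-polynomial functions account for the infinite rank of the timelike problem
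noted in Ref.~\cite{BK}.

This also explains the violation of reciprocity reported in Ref.~\cite{Bel}.
The kernel $\bH_o$ commutes with the reflection
$(x_1,x_2,x_3)\to(-x_3,-x_2,-x_1)$. The distribution $e$ is built on polynomials
that are even under it, and $h_L$ on odd ones. The weight in
Eq.~(\ref{weights}) is odd, so the roles are exchanged in fragmentation. The
unpolarized function $E$ belongs with $h_L$, while $H_L$ and the Collins function
belong with $e$. Indeed, the large-$N_c$ anomalous dimensions found in
Ref.~\cite{Bel} for $E$ and $H_L$ are
\begin{equation}
N_c\Big[2\psi(N+3)+2\gamma_E-\frac12+\frac{\kappa}{N+3}\Big],
\end{equation}
with $\kappa=3$ and $\kappa=-1$, respectively. These are the values known for
$h_L$ and $e$~\cite{BBKT}, in that order.

We have not compared Eq.~(\ref{evo}) with Refs.~\cite{BK,MZ} in every term, but
we have tested the terms that connect different sectors, where the signs in
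Eq.~(\ref{recip}) matter. In the abelian limit, $N_c\to0$ and $1/N_c\to-2$, the
kernel $\cH^-_{12}$ gives
\begin{equation}
\frac{d\hat H_{FU}(k,p)}{d\tau}\ni\frac{\alpha}{2\pi}\,\frac{l^2}{kp}
\int_0^p\frac{dp'}{p'}\,\hat H_{FU}^*(p,p').
\end{equation}
Its real part agrees with Eq.~(40) of Ref.~\cite{BK} once their equation of
motion is used. Next, $C_o=i$ is an eigenfunction of $\bH_o$ with eigenvalue
$\frac{13}{6}N_c-\frac{7}{6N_c}$. Inserted in Eq.~(14) of Ref.~\cite{MZ} for the
Collins moment, it gives $\frac52C_F+\frac{11}{12}N_c+\frac{1}{12N_c}$, which is
the same number. The last term comes from the function with the gluon alone on
one side. For it to have this sign, the two quark fields in that function must
be ordered oppositely to the definition printed in Ref.~\cite{MZ}.

We have therefore verified this sign directly. In the abelian theory let a quark
$k$ turn into a quark $k'$, an antiquark $a$, and a second quark $p$ that
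crosses the cut with transverse momentum $q_T$. Put $u=p+a$. Instantaneous and
transverse photon exchange add up to
\begin{equation}
\frac{g^2}{u^2}+\frac{g^2}{2u^2}\Big(\frac{pk'}{ak}-1\Big)=\frac{g^2\,l}{2uak}.
\end{equation}
The energy denominator is $q_T^2\,l/2pk$, and interchanging the two quarks gives
a minus sign. Integration with $dk'\,d^2q_T/(2\pi)^3$ yields the kernel
$-(\alpha/2\pi)\,p/ua$. The term $\widehat\cH_{13}$ gives
$(\alpha/2\pi)\,k'/ku$ times the ratio of weights $-pk/ak'$, which is the same.

In the chiral-even sector a test is provided by $N=1$. At large $N_c$ the
eigenfunctions of $\bH_q$ are $2x_3-x_1$ and $4x_1+3x_3$, with eigenvalues
$\frac{41}{12}N_c$ and $\frac{13}{3}N_c$. The first is the value found for $G_T$
in Ref.~\cite{Bel}, so the second eigenfunction should drop out of $\cT$. For
this eigenfunction Eq.~(\ref{Mrel}) gives the Mellin mode $\cM=k^4/6$. Also
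$\int p\,l\,C_V=k^4/6$, and $\cT$ vanishes by Eq.~(\ref{eom}). This would fail
with an unsigned weight.

The first eigenfunction gives $\cM=-35k^4/48$. Both therefore contribute to
$\int dz\,z^3D_{1T}^{\perp(1)}$, with different exponents. The same happens for
the Collins function at $N=2$. There $x_1^2-x_1x_3+x_3^2$ and
$5x_1^2+12x_1x_3+5x_3^2$ have eigenvalues $\frac{52}{15}N_c$ and
$\frac{31}{6}N_c$, and the inner integral in Eq.~(\ref{Hrel}) equals
$\frac{83}{60}k^5$ and $-\frac16k^5$. So for general input the transverse
moments obey no autonomous equations, even at large $N_c$, and
Eqs.~(\ref{mom1})--(\ref{mom3}) take their place.

To sum up, the one-loop evolution of multiparton fragmentation functions
follows from that of distributions through Eq.~(\ref{recip}), for any number of
partons. At twist three this gives a compact form of the chiral-odd equation
and the chiral-even equations (\ref{evq}) and (\ref{evg}), which are new.
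Together they determine the scale dependence of the four first transverse
moments at finite $N_c$, singlet contributions included. The argument relies on
classical conformal symmetry, and we make no claim beyond one loop.

\begin{thebibliography}{99}

\bibitem{Collins} J.C. Collins, Nucl. Phys. B 396 (1993) 161.

\bibitem{MT} P.J. Mulders and R.D. Tangerman, Nucl. Phys. B 461 (1996) 197.

\bibitem{MHB} P.J. Mulders, A.A. Henneman and D. Boer, \emph{Theoretical aspects
of azimuthal and transverse spin asymmetries}, talk at DIS2001, Bologna;
A.A. Henneman, D. Boer and P.J. Mulders, hep-ph/0104271.

\bibitem{GMPP} K. Goeke, A. Metz, P.V. Pobylitsa and M.V. Polyakov,
Phys. Lett. B 567 (2003) 27.

\bibitem{KKMPS} K. Kanazawa, Y. Koike, A. Metz, D. Pitonyak and M. Schlegel,
Phys. Rev. D 93 (2016) 054024, arXiv:1512.07233.

\bibitem{BFLK} A.P. Bukhvostov, G.V. Frolov, L.N. Lipatov and E.A. Kuraev,
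Nucl. Phys. B 258 (1985) 601.

\bibitem{BMR} V.M. Braun, A.N. Manashov and J. Rohrwild,
Nucl. Phys. B 826 (2010) 235, arXiv:0908.1684.

\bibitem{BMP} V.M. Braun, A.N. Manashov and B. Pirnay,
Phys. Rev. D 80 (2009) 114002, arXiv:0909.3410.

\bibitem{BK} A.V. Belitsky and E.A. Kuraev, Nucl. Phys. B 499 (1997) 301,
hep-ph/9612256. Equation numbers refer to the arXiv version.

\bibitem{MZ} J.P. Ma and G.P. Zhang, arXiv:1701.04141.

\bibitem{Bel} A.V. Belitsky, hep-ph/9702356.

\bibitem{Kang} Z.-B. Kang, Phys. Rev. D 83 (2011) 036006, arXiv:1012.3419.

\bibitem{GKPSY} L. Gamberg, Z.-B. Kang, D. Pitonyak, M. Schlegel and S. Yoshida,
arXiv:1810.08645.

\bibitem{KYY} Y. Koike, K. Yabe and S. Yoshida, arXiv:1912.11199.

\bibitem{GL} V.N. Gribov and L.N. Lipatov, Sov. J. Nucl. Phys. 15 (1972) 675.

\bibitem{conf} D.M. Hofman and J. Maldacena, JHEP 05 (2008) 012;
Y. Hatta, JHEP 11 (2008) 057; A.H. Mueller, arXiv:1804.07249.

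\bibitem{BB} I.I. Balitsky and V.M. Braun, Nucl. Phys. B 361 (1991) 93.

\bibitem{CCSZ} C.-H. Chang, H. Chen, D. Simmons-Duffin and H.X. Zhu,
arXiv:2506.06431.

\bibitem{Schr} U. Niederer, Helv. Phys. Acta 45 (1972) 802;
C.R. Hagen, Phys. Rev. D 5 (1972) 377.

\bibitem{poles} S. Meissner and A. Metz, Phys. Rev. Lett. 102 (2009) 172003;
L.P. Gamberg, A. Mukherjee and P.J. Mulders, arXiv:1010.4556.

\bibitem{LB} G.P. Lepage and S.J. Brodsky, Phys. Rev. D 22 (1980) 2157.

\bibitem{BBKT} I.I. Balitsky, V.M. Braun, Y. Koike and K. Tanaka,
Phys. Rev. Lett. 77 (1996) 3078.

\end{thebibliography}

\end{document}
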